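\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mis}{\mathrm{MIS}}
\newcommand{\fm}{f_{\max}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Odd}{\mathrm{Odd}}

\title{A short proof of the sharp bound on the number of\\ maximal sum-free subsets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron and Erd\H{o}s raised the problem of counting the maximal sum-free subsets of $\{1,\dots,n\}$. Balogh, Liu, Sharifzadeh and Treglown showed that there are $(C_i+o(1))2^{n/4}$ of them, where $i$ is the residue of $n$ modulo $4$. We give a short proof of their theorem, which also shows that the $o(1)$ term is exponentially small. The idea is to prove that the count doubles, up to an exponentially small relative error, when $n$ increases by $4$. The only results we quote are Green's container and removal lemmas and Freiman's description of large sum-free sets.
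\end{abstract}

\section{Introduction}

A solution of $x+y=z$, where $x=y$ is allowed, is called a \emph{Schur triple}, and a set that contains none is \emph{sum-free}. A sum-free subset of $X$ is a \emph{maximal sum-free subset of $X$} if adding any further element of $X$ creates a Schur triple. Write $\fm(n)$ for the number of maximal sum-free subsets of $[n]:=\{1,\dots,n\}$.

Green~\cite{G-CE} and Sapozhenko~\cite{sap} proved that $[n]$ has $\Theta(2^{n/2})$ sum-free subsets, as Cameron and Erd\H{o}s~\cite{CE1} had conjectured. The study of $\fm(n)$ also goes back to Cameron and Erd\H{o}s~\cite{CE2}, who gave the lower bound $2^{\lfloor n/4\rfloor}$. \L{}uczak and Schoen~\cite{LS} showed that $\fm(n)$ is exponentially smaller than $2^{n/2}$, and Wolfovitz~\cite{wolf} lowered the exponent to $3n/8+o(n)$. Balogh, Liu, Sharifzadeh and Treglown first obtained the correct exponent $n/4+o(n)$ in~\cite{BLST1}. They then proved in~\cite{BLST2} that $\fm(n)/2^{n/4}$ converges along each residue class modulo $4$. We give a simpler proof of this last result, in the following stronger form.

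\begin{theorem}\label{thm-main}
There are positive constants $C_1,\dots,C_4$ such that, for $n\equiv i\pmod 4$,
$$\fm(n)=\bigl(C_i+O(2^{-cn})\bigr)2^{n/4},\qquad\text{where } c:=10^{-6}.$$
\end{theorem}

We have not tried to optimise $c$. As in~\cite{BLST1,BLST2}, we start from the container and removal lemmas of Green~\cite{G-CE,G-R} and a structure theorem for large sum-free sets, for which Freiman's~\cite{Fr} suffices. None of these results concerns maximality, and everything else is proved below.

The proof in~\cite{BLST2} also needs the theorem of Green and Morris~\cite{GM} on sets with small sumset, together with a multi-case summation in which only constant factors may be lost. We need neither. Moreover, the several bounds on maximal independent sets used there are replaced by one lemma with a half-page proof.

Section~\ref{overview} states the quoted results and explains the approach. Section~\ref{tools} contains the graph-theoretic preliminaries, and Section~\ref{sec-main} the proof of Theorem~\ref{thm-main}.

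\section{Background and an outline of the proof}\label{overview}

\subsection{Containers and large sum-free sets}

These are the three results that we use without proof.

\begin{lemma}[Green {\cite[Proposition 6]{G-CE}}]\label{container}
There is a family of $2^{o(n)}$ subsets of $[n]$, called containers, such that each container has $o(n^2)$ Schur triples and each sum-free subset of $[n]$ lies in a container.
\end{lemma}

\begin{lemma}[Green {\cite[Corollary 1.6]{G-R}}]\label{removal}
A subset of $[n]$ with $o(n^2)$ Schur triples can be made sum-free by deleting $o(n)$ elements.
\end{lemma}

\begin{theorem}[Freiman~\cite{Fr}; see also {\cite[Theorem 1.1]{Tran}}]\label{freiman}
If $B\subseteq[n]$ is sum-free and $|B|\ge 5n/12+2$, then $\min(B)\ge |B|$ or every element of $B$ is odd.
\end{theorem}

\subsection{The two extremal families}\label{families}

Two constructions give about $2^{n/4}$ maximal sum-free sets. The one in~\cite{CE2} starts from an even number $a$ close to $n$ and picks one element of each pair $\{x,a-x\}$ of odd numbers. The one in~\cite{BLST1} starts from $a=n/4$ and picks one element of each pair $\{x,x+a\}$ above $n/2$. We enlarge both by allowing a margin of linear size.

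For real $x,y$, let $[x,y]$ be the set of integers $z$ with $x\le z\le y$. Let $\Odd$ be the set of odd numbers in $[n]$. Given an integer $K$ with
\begin{equation}\label{eq-K}
n/100\le K\le n/50,
\end{equation}
we define \emph{anchors} $a$, and sets $X_a$, of two kinds:
\begin{itemize}
\item a \emph{low anchor} is an integer $a$ with $|a-n/4|\le K$, and then $X_a:=\{a\}\cup[n/2-K,n]$;
\item a \emph{high anchor} is an even integer $a\in[n-K,n]$, and then $X_a:=\{a\}\cup\Odd$.
\end{itemize}
A set $M$ is \emph{anchored} if $a\in M\subseteq X_a$ for some anchor $a$. Let $\cM_a$ be the family of maximal sum-free subsets \emph{of $X_a$} that contain $a$, and put
$$g_K(n):=\sum_{a\text{ an anchor}}|\cM_a|.$$

\subsection{Counting by a recurrence}

A union bound over containers loses a factor $2^{o(n)}$, so it cannot directly give even $\fm(n)=O(2^{n/4})$. In~\cite{BLST2} this is overcome by narrowing the margin from linear size to a constant, which is where the Green--Morris theorem enters. For a constant margin it is then observed that increasing $n$ by $4$ only adds one more free pair, so that the count doubles.

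Our main point is that the margin never has to be narrowed. The identity $g_K(n+4)=2g_K(n)$ holds exactly for $K$ of linear size. For such $K$, the difference between $\fm(n)$ and $g_K(n)$ is exponentially smaller than $2^{n/4}$, and in proving this a factor $2^{o(n)}$ does no harm. Hence
\begin{equation}\label{eq-rec}
\fm(n+4)=2\fm(n)+O\bigl(2^{(1/4-c)n}\bigr).
\end{equation}
After division by $2^{n/4}$ the errors are summable. This gives the boundedness and the convergence of $\fm(n)/2^{n/4}$ along residue classes at the same time.

\section{Notation and preliminaries}\label{tools}

\subsection{Notation}

All graphs are simple. We write $|G|$ for the number of vertices of $G$, $\Delta(G)$ for its maximum degree, $G[W]$ for the subgraph induced by $W$, and $\mis(G)$ for the number of maximal independent sets. The graph with no vertices has $\mis=1$. The set $N[X]$ consists of $X$ and all neighbours of its vertices. We assume throughout that $n$ is sufficiently large, and all implied constants are absolute.

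\subsection{Maximal independent sets}

Part~(i) of the next lemma is the Moon--Moser bound~\cite{MM}. Part~(ii) is a variant of the stability theorem of Kahn and Park~\cite{KP} for the Hujter--Tuza bound~\cite{HT}. Part~(iii) replaces a lemma of~\cite{BLST1} based on an idea of Sapozhenko. The branching rules in the proof are standard (see~\cite{KP,Vatter,Wood}). We apply them just once, to an extremal subgraph, and so obtain the three parts together.

\begin{lemma}\label{graph}
Let $G$ be a graph with at most $q$ vertex-disjoint triangles.
\begin{itemize}
\item[\rm(i)] $\mis(G)\le 3^{|G|/3}$.
\item[\rm(ii)] For some $p\ge0$, $G$ has an induced matching with $p$ edges and $\mis(G)\le 2^p(7/5)^{|G|+q-2p}$.
\item[\rm(iii)] For some $W\subseteq V(G)$, we have $\Delta(G[W])\le3$ and $\mis(G)\le 3^{|W|/3}(4/3)^{|G|-|W|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\lambda>1$, choose an induced subgraph $H$ of $G$, possibly with no vertices, that maximises $\lambda^{-|H|}\mis(H)$. In particular,
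\begin{equation}\label{eq-H}
\mis(G)\le\lambda^{|G|-|H|}\mis(H).
\end{equation}
From now on, degrees and neighbourhoods are taken in $H$. Let $I$ be a uniformly random maximal independent set of $H$, and let $X,Y\subseteq V(H)$. If $I$ contains $X$ and avoids $Y$, then $I\setminus X$ is a maximal independent set of $H-(N[X]\cup Y)$. By the choice of $H$, therefore,
\begin{equation}\label{eq-prob}
\mathbb P(X\subseteq I,\ Y\cap I=\emptyset)\le\lambda^{-|N[X]\cup Y|}.
\end{equation}
Applying this to the events $v\notin I$ and $v\in I$ gives
\begin{equation}\label{eq-deg}
1\le\lambda^{-1}+\lambda^{-1-\deg(v)}\qquad\text{for every }v\in V(H).
\end{equation}

Take $\lambda=7/5$. Since $\lambda^{-1}+\lambda^{-4}=2340/2401<1$, we get $\Delta(H)\le2$. The set $I$ meets $N[v]$ for every $v$, so \eqref{eq-prob} also rules out each of the following.
\begin{itemize}
\item An isolated vertex $v$, because $\lambda^{-1}<1$.
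\item A vertex $v$ of degree $1$ whose neighbour has degree $2$, because $\lambda^{-2}+\lambda^{-3}=300/343<1$.
\item Consecutive vertices $u,v,w$ on a cycle of length at least $4$. Here $I$ contains $v$, or contains $u$, or contains $w$ and avoids $u$, whereas $2\lambda^{-3}+\lambda^{-4}=2375/2401<1$.
\end{itemize}
So the components of $H$ are $p$ edges and $r\le q$ triangles, for some $p$ and $r$, and \eqref{eq-H} reads
$$\mis(G)\le 2^p\,3^r\,(7/5)^{|G|-2p-3r}.$$
This gives (i) since $7/5<2^{1/2}<3^{1/3}$, and (ii) since $3<(7/5)^4$.

Now take $\lambda=4/3$. Since $\lambda^{-1}+\lambda^{-5}=1011/1024<1$, \eqref{eq-deg} gives $\Delta(H)\le3$. Part~(iii) follows from \eqref{eq-H} on applying (i) to $H$.
\end{proof}

\subsection{Link graphs}

We pass from sum-free sets to graphs as in~\cite{wolf,BLST1,BLST2}. Let $R,B\subseteq[n]$ be disjoint sum-free sets. The vertices of the \emph{link graph} $L_R[B]$ are those $x\in B$ for which $R\cup\{x\}$ is sum-free. Distinct vertices $x,y$ are adjacent if $x+y\in R$ or $|x-y|\in R$.

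Every Schur triple in $R\cup B$ meets both $R$ and $B$. So for $I\subseteq B$, the set $R\cup I$ is sum-free if and only if $I$ is an independent set of vertices of $L_R[B]$. This has the following immediate consequence.

\begin{fact}\label{link}
Let $M$ be a maximal sum-free subset of $X\subseteq[n]$, let $B\subseteq X$ be sum-free, and put $R:=M\setminus B$. Then $M\cap B$ is a maximal independent set of $L_R[B]$.
\end{fact}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Throughout this section, $K$ is an integer satisfying \eqref{eq-K}.

\subsection{Almost all maximal sum-free sets are anchored}

\begin{lemma}\label{stab}
At most $2^{(0.24999+o(1))n}$ maximal sum-free subsets of $[n]$ are not anchored.
\end{lemma}

\begin{proof}
Using Lemma~\ref{removal}, partition each container from Lemma~\ref{container} into a sum-free set $B$ and a set of size $o(n)$, and let $R$ range over the sum-free subsets of the latter. This produces $2^{o(n)}$ pairs $(R,B)$, and every maximal sum-free subset $M$ of $[n]$ satisfies $M\setminus B=R$ for one of them. By Fact~\ref{link}, a given pair accounts for at most $\mis(G)$ sets $M$, where $G:=L_R[B]$. It therefore suffices to show that if
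\begin{equation}\label{eq-many}
\mis(G)\ge 2^{0.24999n},
\end{equation}
then there is an anchor $a\in R$ with $R\cup B\subseteq X_a$. So assume \eqref{eq-many}.

\begin{claim}\label{matching}
If $G$ has at most $n/2-|B|+O(1)$ vertex-disjoint triangles, then there is a set $W\subseteq V(G)$ with $|W|\ge0.499n$ in which every vertex has exactly one neighbour.
\end{claim}

\begin{proof}
Let $W$ be the vertex set of the matching from Lemma~\ref{graph}(ii), so that $|W|=2p$ and
$$\mis(G)=O\bigl(2^p(7/5)^{n/2-2p}\bigr)=O\bigl(2^{n/4}(49/50)^{n/4-p}\bigr).$$
As $\log_2(50/49)>0.029$, \eqref{eq-many} forces $n/4-p\le0.0005n$.
\end{proof}

Since $3^{0.47/3}<2^{0.249}$, Lemma~\ref{graph}(i) and \eqref{eq-many} give $|B|>0.47n$. Theorem~\ref{freiman} now leaves two cases. In both, the observations about triangles are adapted from~\cite{BLST1}, and the use of three-vertex paths from~\cite{BLST2}.

\medskip
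\noindent\textbf{Case 1:} $\min(B)\ge|B|$.

A triangle $x<y<z$ with $x>n/2$ would give the Schur triple $(y-x)+(z-y)=z-x$ in $R$. So every triangle meets $[\,|B|,n/2]$. As $|B|\le(n+1)/2$, this interval has at most $n/2-|B|+1$ elements, and Claim~\ref{matching} provides a set $W$. We have $W\subseteq B\subseteq J:=[0.499n,n]$, and hence $|J\setminus W|\le0.002n+1$.

In particular, some $x\in W$ satisfies $|x-3n/4|\le0.002n$. Its neighbour $y\in W$ has $x+y>n$, so $|x-y|\in R$. Thus $R$ is non-empty and $a:=\min(R)\le0.253n$.

Now let $b=2a$ or $b\in R\setminus\{a\}$. No triple $\{x,x+a,x+b\}$ lies in $W$, since one of its elements would be adjacent to the other two. At least $0.501n-b-1$ such triples lie in $J$, and each element of $J\setminus W$ belongs to at most three of them. Therefore
$$0.501n-b-1\le 3(0.002n+1),\qquad\text{and so}\qquad b\ge0.49n.$$
It follows that $a\ge0.245n$ and $R\setminus\{a\}\subseteq[0.49n,n]$. As $K\ge0.01n$, the number $a$ is a low anchor and $R\cup B\subseteq X_a$.

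\medskip
\noindent\textbf{Case 2:} $B\subseteq\Odd$.

Let $S$ be the set of even elements of $R$. Every edge of $G$ arises from an element of $S$.

\begin{claim}\label{sparse}
Let $d<k\le21$. If $|S|\ge k$ and $\Delta(G[W])\le d$, then $|W|\le \frac{k}{3k-d}\,n+O(1)$.
\end{claim}

\begin{proof}
Fix $S'\subseteq S$ of size $k$. We count the pairs $(x,s)\in W\times S'$ with $|x-s|\in\Odd\setminus W$. For $x\in W$, the $k$ numbers $|x-s|$ lie in $\Odd$, and they differ from $x$ because $2x\notin R$. They are distinct unless $x$ is the average of two elements of $S'$, and those that lie in $W$ are neighbours of $x$. On the other hand, given $s$ and $|x-s|$ there are at most two choices for $x$. Hence
$$(k-d)(|W|-k^2)\le 2k\,|\Odd\setminus W|\le 2k(n/2+1-|W|),$$
which rearranges to the claim.
\end{proof}

If $|S|\ge21$, then the set $W$ in Lemma~\ref{graph}(iii) has size at most $0.35n+O(1)$, by Claim~\ref{sparse} with $(k,d)=(21,3)$. As $3^{1/3}>4/3$, this gives
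$$\mis(G)=O\bigl(3^{0.35n/3}(4/3)^{0.15n}\bigr)=O(2^{0.248n}),$$
contrary to \eqref{eq-many}. So $|S|\le20$.

If $x<y<z$ form a triangle, then $S$ contains numbers $s_1=y+\sigma_1x$, $s_2=z+\sigma_2y$ and $s_3=z+\sigma_3x$ with each $\sigma_j\in\{-1,1\}$. They satisfy
$$s_3-s_2+\sigma_2s_1=(\sigma_3+\sigma_1\sigma_2)x.$$
The left side is non-zero as $S$ is sum-free, so its absolute value is $2x$. There are thus at most $2|S|^3=O(1)$ possibilities for $x$, and so $O(1)$ vertex-disjoint triangles. Since $|B|\le(n+1)/2$, Claim~\ref{matching} again provides a set $W$.

As $G[W]$ has an edge, $S$ is non-empty. If $|S|\ge2$, then Claim~\ref{sparse} with $(k,d)=(2,1)$ gives $|W|\le0.4n+O(1)$, which is false. So $S=\{a\}$ for some $a$.

Finally, for odd $x\le n-a$, the numbers $|x-a|$, $x$ and $x+a$ cannot all lie in $W$, since $x$ would then have two neighbours there. Each element of $\Odd\setminus W$ occurs among these numbers for at most four values of $x$. Hence $(n-a)/2\le4(0.001n+1)$, which gives $n-a\le K$. So $a$ is a high anchor and $R\cup B\subseteq X_a$.
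\end{proof}

The same lemma lets us replace maximality in $[n]$ by maximality in $X_a$.

\begin{lemma}\label{compare}
$\fm(n)=g_K(n)+O(2^{(1/4-c)n})$.
\end{lemma}

\begin{proof}
An anchored maximal sum-free subset of $[n]$ belongs to some $\cM_a$. So Lemma~\ref{stab} gives the required upper bound on $\fm(n)$.

For the lower bound, consider the $g_K(n)$ pairs $(a,A)$ with $A\in\cM_a$. For each of them, extend $A$ to a maximal sum-free subset $M$ of $[n]$. Then $A=M\cap X_a$, by the maximality of $A$. We split the pairs into three classes.

First, suppose that $M$ is not anchored. Since $a$ and $M$ determine $A$, there are at most $n2^{(0.24999+o(1))n}=O(2^{(1/4-c)n})$ such pairs, by Lemma~\ref{stab}.

Second, suppose that $M\subseteq X_b$ for some anchor $b\ne a$. Then $a\in X_b$, so one of $a,b$ is low and the other is high. Thus $B\subseteq X_a\cap X_b\subseteq B\cup\{a,b\}$, where $B:=\Odd\cap[n/2-K,n]$ has size at most $0.26n+1$. Moreover, $A$ is a maximal sum-free subset of $X_a\cap X_b$. There are at most $4n^2$ choices for $a$, $b$ and $A\setminus B$. By Fact~\ref{link} and Lemma~\ref{graph}(i), this class therefore has at most $4n^2\,3^{|B|/3}=O(2^{0.14n})$ pairs.

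For every remaining pair, $a$ is the unique anchor with $M\subseteq X_a$, and $A=M$. So $M$ determines the pair, and there are at most $\fm(n)$ of these.
\end{proof}

\subsection{The doubling identity}

The count for high anchors below appears in~\cite{BLST2}. The argument for low anchors extends to linear $K$ the observation made there for constant $K$.

\begin{lemma}\label{double}
If $K$ satisfies \eqref{eq-K} for both $n$ and $n+4$, then $g_K(n+4)=2g_K(n)$.
\end{lemma}

\begin{proof}
The anchors for $n+4$ are obtained from those for $n$ by adding $4$ to each high anchor and $1$ to each low anchor. We show that each term $|\cM_a|$ doubles.

\medskip
\noindent\textbf{Case 1:} $a$ is high.

Here $|\cM_a|=\mis(L_{\{a\}}[\Odd])$. Since $n-a<a/2$, this graph has exactly one component for each odd $x<a/2$, namely the path $a-x,\ x,\ a+x$, with the last vertex omitted if it exceeds $n$. Each component has two maximal independent sets. So
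\begin{equation}\label{eq-high}
|\cM_a|=2^{\lfloor a/4\rfloor},
\end{equation}
which doubles when $a$ increases by $4$.

\medskip
\noindent\textbf{Case 2:} $a$ is low.

Write $a=n/4+t$, so that $|t|\le K$. Let $P$ be the set of integers $x$ with
$$n/2+2K<x<3n/4-3K.$$
The elements of $P+a$ lie strictly between $3n/4+K$ and $n-2K$. A Schur triple $x+y=z$ in $X_a$ with $x\le y$ is of one of three kinds:
\begin{itemize}
\item $x=y=a$, and then $z\le n/2+2K$;
\item $x,y\ge n/2-K$, and then $x,y\le n/2+K$ and $z\ge n-2K$;
\item $x=a<y$, and then $y\le 3n/4+K$ and $z\ge3n/4-2K$, so $y\notin P+a$ and $z\notin P$.
\end{itemize}
Hence the only Schur triples in $X_a$ that meet $P\cup(P+a)$ are $\{a,y,y+a\}$ with $y\in P$. Put $Z:=X_a\setminus(P\cup(P+a))$, and let $h$ be the number of maximal sum-free subsets of $Z$ that contain $a$. The members of $\cM_a$ are precisely the sets formed from one of these subsets and one element of each pair $\{y,y+a\}$ with $y\in P$. Thus
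$$|\cM_a|=2^{|P|}h.$$

Now replace $(n,a)$ by $(n+4,a+1)$, which leaves $t$ unchanged. The two endpoints defining $P$ increase by $2$ and $3$, so $|P|$ increases by $1$. It remains to see that $h$ does not change. The set $Z$ consists of the integers $jn/4+u$ for which
$$\begin{array}{ll}
j=1\text{ and }u=t,&\qquad j=2\text{ and }-K\le u\le2K,\\[2pt]
j=3\text{ and }-3K\le u\le 2K+t,\quad\text{or}&\qquad j=4\text{ and }t-3K\le u\le0.
\end{array}$$
These conditions on $(j,u)$ do not involve $n$. In all of them $|u|\le4K$, and $12K<n/4$. So three elements of $Z$ satisfy $x_1+x_2=x_3$ if and only if their coordinates satisfy $j_1+j_2=j_3$ and $u_1+u_2=u_3$. The same holds for $n+4$. The map
$$jn/4+u\ \longmapsto\ j(n+4)/4+u$$
adds the integer $j$, and is therefore a bijection from $Z$ to its counterpart for $n+4$. It sends $a$ to $a+1$ and preserves Schur triples in both directions. Hence $h$ is unchanged.
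\end{proof}

\subsection{The constants $C_i$}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For large $n$, the integer $K:=\lfloor n/50\rfloor$ satisfies \eqref{eq-K} for both $n$ and $n+4$. Applying Lemma~\ref{compare} to each of these, and then Lemma~\ref{double}, we obtain the recurrence~\eqref{eq-rec}. So $r_n:=\fm(n)/2^{n/4}$ satisfies
$$|r_{n+4}-r_n|=O(2^{-cn}).$$
Summing a geometric series shows that $r_n$ converges along $n\equiv i\pmod4$ to a limit $C_i$, and that $|r_n-C_i|=O(2^{-cn})$. Finally, \eqref{eq-high} with $a=2\lfloor n/2\rfloor$ gives $g_K(n)\ge2^{\lfloor n/4\rfloor}$, so $C_i>0$ by Lemma~\ref{compare}.
\end{proof}

It is noted in~\cite{BLST2} that $C_i$ can be computed to within any $\varepsilon>0$ in time depending only on $\varepsilon$. This also follows from our error term, since it suffices to evaluate $r_n$ at a single $n\equiv i\pmod 4$ of order $\log(1/\varepsilon)$.

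\end{document}
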